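# Stanley sequences emulating one-dimensional cellular automata: growth and undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Stanley sequence extends a finite set of integers greedily, avoiding three-term arithmetic progressions. The dichotomy conjecture, which goes back to Odlyzko and Stanley, says that its $n$th term always has order $n^{\log_2 3}$ or $n^2/\log n$. We disprove it by making Stanley sequences emulate cellular automata. The order $n^\theta$ occurs for every rational $1<\theta\le 2$, and so does $n^2/\log n$. It is undecidable whether a given finite set generates a sequence of either conjectured order.

## 1 Introduction

We connect greedy constructions in additive number theory with cellular automata (CAs). A set of integers is *3-free* if it contains no three-term arithmetic progression. Let $I$ be a finite 3-free set with least element $0$, called the *seed*. The *Stanley sequence* $S=S_I=\{s_0<s_1<\cdots\}$ begins with $I$. Each further term is the least integer above the previous term that keeps the set 3-free. We put $S(x)=|S\cap[0,x]|$, and write $f\asymp g$ if $f/g$ eventually lies between two positive constants.

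For example, $S_{\{0\}}$ consists of the numbers with no digit 2 in base three, and $s_n\asymp n^{\log_2 3}$. Odlyzko and Stanley [OS78] studied the seeds $\{0,k\}$. They found some ternary patterns of this kind, and proposed the order $n^2/\log n$ for the remaining cases. Arbitrary seeds were introduced in [ELRSS99]. In that generality the conjecture reads as follows; see [R17, MR16].

**Dichotomy conjecture.** *Every Stanley sequence satisfies $s_n\asymp n^{\log_2 3}$ (Type 1) or $s_n\asymp n^2/\log n$ (Type 2).*

Moy [M11] proved that $S(x)\ge(\sqrt2-o(1))\sqrt x$, so that $s_n=O(n^2)$. Roth's theorem gives $s_n/n\to\infty$. Rolnick [R17] and Moy and Rolnick [MR16] constructed large classes of structured examples, all of Type 1. As far as we know, no Stanley sequence has been proved to have any other order of growth, Type 2 included.

We show that $s_n\asymp n^\theta$ occurs for every rational $\theta\in(1,2]$. By the bounds just quoted, no other rational exponent is possible. We also construct a sequence of Type 2 and a sequence with no growth exponent, and we prove that each type is an undecidable property of the seed. Our seeds are very large, and the results say nothing about the seeds $\{0,k\}$.

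The idea comes from Larsson [L13], who made the outcome recursion of a take-away game reproduce the updates of a CA. One heap measures time, another measures the position on the tape, and a coloring of the tokens supplies the input. A Stanley sequence is also the set of losing positions of a game. Here time and tape become two exponents in the size of a single heap, and the seed supplies the program. As in the modular games of Larsson and Wästlund [LW13], residue classes distinguish different kinds of positions. The new difficulty is that the moves cannot be chosen, since every pair of earlier terms excludes a later integer.

Section 2 overcomes this by showing that finitely many 3-free sets can be interleaved so that they interact only in prescribed ways. In Section 3 we pass to a simpler game on digit strings and emulate CAs. In Section 4 we let a CA control the density of the sequence.

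### 1.1 The progression game and Pascal's triangle

The game is played on one heap. If it has size $n>\max I$, the player to move names an integer $d$ with $1\le d\le n/2$. The opponent chooses whether the heap becomes $n-d$ or $n-2d$, and then has the move. A player who cannot name a $d$ loses. On a heap of size $n\le\max I$ the game ends, and the player to move loses exactly when $n\in I$. Such comply games were studied in [L12].

Call a position P if the player to move loses, and N otherwise. A heap $n>\max I$ is N exactly when $n-d$ and $n-2d$ are both P for some $d$. Hence the P-positions form $S_I$. Our first example already contradicts the conjecture, and it contains the rule 60 CA.

**Theorem 1.** *There are a Stanley sequence $S$ with $s_n\asymp n^2$, positive integers $M,N,\gamma$ and a finite set $R_1\subset\mathbb Z$ with the following property. For $k\ge1$ and $0\le x\le k$, the number $\binom kx$ is odd if and only if $r+M(\gamma N^k+4^x)\in S$ for some $r\in R_1$.*

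This is a special case of Theorem 9.

## 2 Systems of sets and Stanley sequences

Let $C$ be a finite set of *colors*, and for each $c\in C$ let $X_c$ be a 3-free set of nonnegative integers. Let some triples $(a,b,c)\in C^3$ be designated as *rules*. We write $2Y-X=\{2y-x:x\in X,\ y\in Y\}$. The pair $(a,b)$ *$K$-covers* $z$ if $z=2y-x$ with $x\in X_a$, $y\in X_b$ and $y-x>K$. These data form a *system* if the following hold.

- **(S1)** For each rule $(a,b,c)$, the sets $2X_b-X_a$ and $X_c$ are disjoint.
- **(S2)** For each $c$ and $K$, every sufficiently large $z\notin X_c$ is $0$-covered by $(c,c)$, or is $K$-covered by $(a,b)$ for some rule $(a,b,c)$.
- **(S3)** For each $K$ and every sufficiently large $z$, a single pair of colors $K$-covers all integers within distance $K$ of $z$.

A disjoint union of systems is a system. We may also add $S_{\{0\}}$ to a system as a new color that occurs in no rule.

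**Theorem 2.** *For every system there are a modulus $M$, a finite set $R$ of integers that are distinct modulo $M$, and a surjective coloring $r\mapsto c(r)$ of $R$ such that*
$$S=\bigcup_{r\in R}\bigl(r+MX_{c(r)}\bigr)$$
*is a Stanley sequence.*

The set $R$ is provided by a finite statement, whose proof occupies the rest of this section.

**Lemma 3.** *Given $C$ and the rules, there are $M$, $R$ and a surjective coloring of $R$ with these properties.*

- **(T1)** *If $r_1,r_2,r_3\in R$ are not all equal and $r_1+r_3\equiv2r_2\pmod M$, then $r_1+r_3=2r_2$, and their colors form a rule, read forwards or backwards.*
- **(T2)** *For each rule $(a,b,c)$, every $r\in R$ of color $c$ equals $2r_2-r_1$ for some $r_1,r_2\in R$ of colors $a,b$.*
- **(T3)** *For each $(a,b)\in C^2$, every residue missed by $R$ is congruent to $2r_2-r_1$ for some $r_1,r_2\in R$ of colors $a,b$.*

**Proof of Theorem 2.** Take $M$ and $R$ from Lemma 3. The case $r_2=r_3$ of (T1) shows that the elements of $R$ are distinct modulo $M$. Translate $R$ so that $\min S=0$.

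"P→N": Suppose that three elements $r_i+Mx_i$ of $S$ form a progression. By (T1), $r_1+r_3=2r_2$, and so $x_1+x_3=2x_2$. If the $r_i$ are equal, this contradicts that $X_{c(r_1)}$ is 3-free. Otherwise it contradicts (S1). Thus $S$ is 3-free.

"N→P": We show that every large $n\notin S$ equals $2s'-s$ for some $s<s'$ in $S$. Fix $K>10\max_{r\in R}|r|+10$.

If $n=r+Mz$ with $r\in R$, then $z\notin X_{c(r)}$. In the first case of (S2) we take $s$ and $s'$ in the class of $r$. In the second, (T2) gives
$$n=2(r_2+My)-(r_1+Mx),$$
and $y-x>K$ puts the two terms in the right order.

Otherwise write $n=r_0+Mz$ with $0\le r_0<M$. Choose $(a,b)$ by (S3) and then $r_1,r_2$ by (T3). We have $2r_2-r_1=r_0+Mj$ with $|j|\le K$. A $K$-covering of $z-j$ gives the required terms.

Hence every sufficiently long initial segment of $S$ is a seed that generates $S$. ∎

### 2.1 A 3-free set that covers many times

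Sets that cover all other residues appear as the modular sets of [MR16], and quadrics are used for this purpose in [CN24]. We need a highly redundant example in a cyclic group.

We use a standard consequence of Weil's bound for Kloosterman sums; see [IR07]. If $p\equiv3\pmod4$ is prime and $s\ne0$, the circle $\mathcal C=\{\xi\in\mathbb F_p^2:\xi_1^2+\xi_2^2=s\}$ has $p+1$ points, and every nontrivial additive character has sum at most $2\sqrt p$ in absolute value over it.

By Fourier inversion and Parseval's identity, for $J\subseteq\mathbb F_p^2$ and any $z$, at least $|J|^2/p-2\sqrt p\,|J|$ pairs $(j,j')\in J^2$ satisfy $z+j-j'\in\mathcal C$. Each point arises from at most $|J|$ pairs, so
$$|\mathcal C\cap(z+J-J)|\ge |J|/p-2\sqrt p.\tag{1}$$

**Lemma 4.** *Given positive integers $M_0$ and $B$, there are arbitrarily large $M_1$ coprime to $M_0$, a set $Y\subset\mathbb Z/M_1$ and a residue $\eta$ such that:*

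1. *$y_1+y_3=2y_2$ has only constant solutions in $Y$;*
2. *every residue outside $Y$ has at least $M_1^{1/5}$ representations $2y_2-y_1$, with no element of $Y$ used twice;*
3. *$Y+i\eta$ is disjoint from $Y$ for $0<|i|\le B$.*

**Proof.** Let $L>M_0,B$ be large. Choose distinct primes $m_i=2n_i+1\in[L,2L]$ for $1\le i\le6$, and a prime $p\equiv3\pmod4$ in $[2000L^3,4000L^3]$. Put $M_1=pm_1\cdots m_6$, and use the Chinese remainder theorem to give residues seven coordinates. For $x\in\mathbb Z^6$ define
$$\Lambda x=(x_1+10Lx_2+100L^2x_3,\ \ x_4+10Lx_5+100L^2x_6),$$
$$Q(x)=\|\Lambda x+(300L^3,300L^3)\|^2\bmod p.$$
If all $|x_i|\le2L$, both entries of $\Lambda x$ have absolute value at most $222L^3$, and $\Lambda x\equiv0\pmod p$ only for $x=0$. Set
$$\Omega=\prod_i\{0,\dots,n_i\},\qquad Y=\{(x,Q(x)):x\in\Omega\},\qquad \eta=(0,\dots,0,1).$$
Property 3 is clear. We will use the identity
$$2Q(x-d)-Q(x-2d)=Q(x)-2\|\Lambda d\|^2.\tag{2}$$

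A solution in 1 projects to an integer progression in $\Omega$, because $2n_i<m_i$. Its difference $d$ satisfies $\|\Lambda d\|^2\equiv0\pmod p$ by (2). Since $-1$ is not a square modulo $p$, we get $d=0$.

For 2, take a residue $(\bar x,h)\notin Y$ and lift each $\bar x_i$ to an integer $x_i\in[-n_i,2n_i]$. Call $d_i$ *usable* if $x_i-d_i$ and $x_i-2d_i$ both lie in $[0,n_i]$. The usable values form an interval.

- If $x_i\in[0,n_i]$, there are at least $n_i/2$ usable values.
- Otherwise there are two lifts, $w\in[n_i+1,2n_i]$ and $w-m_i$. They have $n_i+1-\lceil w/2\rceil$ and $n_i+1-\lceil(3n_i+1-w)/2\rceil$ usable values respectively. Both numbers are positive, and their sum is at least $(n_i+1)/2$.

So we can choose $x$ with at least $L/8$ usable values in every coordinate.

If $Q(x)=h$, then $x\notin\Omega$, and we switch to the other lift in one coordinate. This changes one entry of $\Lambda x+(300L^3,300L^3)$ to a different integer. Both integers lie in $(0,p/2)$, so $Q(x)$ changes.

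We may therefore assume that $Q(x)\ne h$, and that the usable vectors $d$ form a nonempty box with five sides of at least $L/8$ points. This box contains a translate of $J-J$, for a box $J$ with $|J|\ge(L/16)^5$, and $\Lambda$ is injective on it modulo $p$. By (1), at least a constant times $L^2$ usable $d$ satisfy $2\|\Lambda d\|^2=Q(x)-h$. By (2), each gives a representation.

An element of $Y$ occurs in at most two representations, so we can keep a third of them with no repetitions. Finally, $M_1^{1/5}=O(L^{9/5})$. ∎

### 2.2 Prescribing the progressions

A *pattern* is a finite set $V$ with a set of *edges*. These are ordered triples of distinct elements, and the reverse of an edge is an edge. A *progression* of $V$ is an edge or a constant triple.

A *$K$-realization* of $V$ consists of a modulus $M\ge2$, a finite set $U$ and a map $\rho:V\times U\to\mathbb Z$ with two properties.

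- **(R1)** The congruence $\rho(v_1,u_1)+\rho(v_3,u_3)\equiv2\rho(v_2,u_2)\pmod M$ holds if and only if $u_1=u_2=u_3$ and $(v_1,v_2,v_3)$ is a progression. In that case it holds as an equation.
- **(R2)** Every residue missed by $\rho$ has at least $K\log M$ representations $2\rho(v_2,u_2)-\rho(v_1,u_1)$, with no element of $U$ used twice.

The pattern is *realizable* if it has a $K$-realization for every $K$. By Lemma 4, a single point is realizable.

**Lemma 5.** *Let $V$ be realizable, let $m\ge1$, and let $V'\subset V\times\mathbb Z$ be a finite set projecting onto $V$. Give $V'$ as edges the nonconstant triples $((v_i,s_i))_{i=1}^3$ for which $(v_1,v_2,v_3)$ is a progression and $s_1+s_3\equiv2s_2\pmod m$. Assume the following.*

1. *Every edge satisfies $s_1+s_3=2s_2$.*
2. *Let $(v,s)\in V\times\mathbb Z/m$ lie outside the image of $V'$. Among the pairs $(v_1,s_1),(v_2,s_2)\in V'$ for which $(v_1,v_2,v)$ is a progression and $2s_2-s_1\equiv s$, the integer $2s_2-s_1$ takes at least two values.*

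*Then $V'$ is realizable.*

**Proof.** Take a $K_0$-realization $(M,U,\rho)$ of $V$, with $K_0$ large in terms of $m$. Choose $\sigma(u)\in\{0,\dots,2m-1\}$ uniformly and independently for $u\in U$. For $w=(v,s,u)\in V'\times U$ put
$$\chi(w)=s+\sigma(u),\qquad \rho_1(w)=\rho(v,u)+M\chi(w).$$
By assumption 1, $\rho_1$ satisfies (R1) modulo $Mm$. Define the *height* of a representation $2\rho_1(w_2)-\rho_1(w_1)$ to be $2\chi(w_2)-\chi(w_1)$.

We claim that for some $\sigma$, every residue modulo $Mm$ missed by $\rho_1$ has two representations of different heights. If the residue reduces modulo $M$ to some $\rho(v,u)$, this is assumption 2.

Otherwise take the representations modulo $M$ given by (R2), fix preimages in $V'$ of the vertices involved, and group the representations in pairs. With probability at least $1/(2m^2)$, both members of a pair are correct modulo $Mm$ and have different heights. Different pairs use disjoint parts of $U$, so they are independent. The probability that all pairs fail is less than $1/(Mm)$ when $K_0$ is large. This proves the claim.

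Fix such a $\sigma$. Apply Lemma 4 with $M_0=Mm$ and with $B$ at least the largest difference of two heights. Represent $\eta$ and the elements of $Y$ by integers, and put
$$\rho'(w,y)=M_1\rho_1(w)+Mm\,(y+\eta\chi(w)).$$
We use the modulus $MmM_1$ and the index set $U\times Y$.

For (R1), reduce the congruence modulo $Mm$. The three $w_i$ then share their index $u$ and form a progression, so $\chi(w_1)+\chi(w_3)=2\chi(w_2)$. Reduction modulo $M_1$ now shows that the $y_i$ are equal. Conversely, every such triple satisfies the equation.

For (R2), write a missed residue as $M_1r+Mm\,t$. It suffices to represent $r$ modulo $Mm$ with a height $h$ such that $t-\eta h\notin Y$. Indeed, Lemma 4(2) then gives $M_1^{1/5}$ representations with distinct indices, and this exceeds $K\log(MmM_1)$ for large $M_1$.

If $r\equiv\rho_1(w)$, take $w_1=w_2=w$. This works because the residue is missed by $\rho'$. Otherwise one of the two heights in the claim works, by Lemma 4(3). ∎

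Let $V_k=\{0,\dots,13\}^k$. Its edges are the nonconstant arithmetic progressions in which only one coordinate varies.

**Lemma 6.** *Every $V_k$ is realizable.*

**Proof.** Suppose that $V_k$ is realizable. Apply Lemma 5 with $m=27$ to $V_k\times\{0,\dots,13\}$. Assumption 1 is clear. Assumption 2 holds because $2s_2-s_1$ takes every value in $[-13,26]$. For $k=0$ this yields $V_1$.

For $k\ge1$ we must still remove the edges on which both factors vary. Let $\lambda(v)$ be the sum of the coordinates of $v$. Apply Lemma 5 again, with $m=7$, to the set of points $(v,x,x\lambda(v))$.

Along a progression on which $x$ has difference $d$ and $\lambda$ has difference $e$, the last coordinate has second difference $2de$. Since $|d|,|e|\le6$, this vanishes modulo 7 only if $d=0$ or $e=0$. So assumption 1 holds, and the surviving edges are those of $V_{k+1}$.

For assumption 2, fix $(v,x)$ and $s\not\equiv x\lambda(v)\pmod 7$. For $0\le z\le13$, the set $\mathcal D(z)=\{d:0\le z-2d\le13\}$ consists of seven consecutive integers, including $0$. Use a difference $d\in\mathcal D(x)$ in $x$, and a difference $e\in\mathcal D(z)$ in the first coordinate $z$ of $v$. Then
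$$2s_2-s_1=x\lambda(v)-2de.$$
Exactly six pairs $(d,e)$ give the residue $s$, and they use every nonzero $d$ and every nonzero $e$ once.

Suppose that all six had the same product $n$. Since $\mathcal D(x)$ contains $1,2,3$ or their negatives, $6$ divides $n$. The pair with $d=\pm1$ then has $e=\pm6$, so $|n|=6$. But then $\mathcal D(z)$ also contains $\pm5$, which does not divide $n$. ∎

**Proof of Lemma 3.** Replace each color by seven *twins*, and number all twins $1,\dots,n$. Put $e_j=10^{5j}$ and $m=10^{5(n+1)}$. We use the following independence property: a combination of the $e_j$ with integer coefficients of absolute value less than $10^4$ vanishes modulo $m$ only if all its coefficients vanish.

For a triple $\tau=(i,j,l)$ of twins put $\Delta\tau=e_i-2e_j+e_l$. Call an integer $\delta$ *idle* if $d^2\delta+\Delta\tau\not\equiv0\pmod m$ for all $1\le d\le6$ and all $\tau$.

*Claim.* If $t$ is congruent to no $e_l$ modulo $m$, and $a,b$ are colors, then $2e_j-e_i-t$ is idle for some twins $i$ of $a$ and $j$ of $b$.

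Try any $i,j$. If they fail, there are $d,\tau$ with $d^2(2e_j-e_i-t)+\Delta\tau\equiv0$. Choose distinct twins $i'$ of $a$ and $j'$ of $b$, different from $i$, $j$ and the entries of $\tau$. If these fail too, with witnesses $d',\tau'$, eliminate $t$:
$$d^2d'^2(2e_j-e_i-2e_{j'}+e_{i'})+d'^2\Delta\tau-d^2\Delta\tau'\equiv0\pmod m.$$
By independence, $e_{j'}$ has coefficient $-2d'^2$ in $\Delta\tau'$, and $e_{i'}$ has coefficient $d'^2$. Thus $d'=1$, and $\tau'$ is $(i',j',l)$ or its reverse, for some $l$. The second failure then says that $t\equiv e_l$, a contradiction. The claim follows.

Form a list $\delta_1,\dots,\delta_k$ consisting of:

- the number $-\Delta\tau$, for each triple $\tau$ of distinct twins whose colors form a rule;
- one idle number from the claim, for each $a,b$ and each eligible $t\in[0,m)$.

Put $\psi(v)=\sum_g\delta_g\binom{v_g}2$ on $V_k$. Along an edge in direction $g$ with difference $d$, its second difference is $d^2\delta_g$. Every vertex ends an edge with $d=\pm1$ in every direction.

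Take a $K$-realization $(M',U,\rho)$ of $V_k$ with $K$ large. Choose $\sigma(u)\in\{0,\dots,m-1\}$ uniformly and independently. Let $M=M'm$, and let $R$ consist of the integers
$$\rho(v,u)+M'\bigl(\psi(v)+e_j+\sigma(u)\bigr),$$
each having the color of its twin $j$.

For (T1), reduce the congruence modulo $M'$. The three elements share their index $u$, and their vertices form a progression. Let $\tau$ be their triple of twins. If the progression is constant, then $\Delta\tau\equiv0$, so the three elements are equal. Otherwise $d^2\delta_g+\Delta\tau\equiv0\pmod m$ for some $g$ and $1\le d\le6$. Then $\delta_g$ is not idle, so $\delta_g=-\Delta\tau_0$ for a rule triple $\tau_0$. Independence forces $d=1$, and $\tau$ is $\tau_0$ or its reverse. The congruence is then an equation, as required.

For (T2), use an edge with $d=\pm1$ in the direction of a rule triple that ends with the twin of $r$.

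For (T3), first suppose that the missed residue has the form $\rho(v,u)+M'(\psi(v)+t+\sigma(u))$. Then $t$ is eligible. Use an edge with $d=\pm1$ ending at $v$, in the direction with $\delta_g=2e_j-e_i-t$, and give its first two vertices the twins $i,j$.

Every other missed residue has $K\log M'$ representations modulo $M'$, by (R2). Give the two vertices of each representation fixed twins of $a$ and $b$. Each representation is correct modulo $M$ with probability $1/m$, independently of the others. For large $K$, a union bound over the at most $M|C|^2$ requirements shows that some $\sigma$ satisfies them all. ∎

## 3 A simpler game on digit strings

By Theorem 2 we may now choose which sets interact. In this section we also remove the order condition, so that only digits remain.

Fix $N=4^\kappa$ with $\kappa\ge5$. A *family* $W$ is a sequence of 3-free sets $W_k\subseteq[0,N^k)$, for $k\ge1$. Set operations on families are taken level by level.

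Let $T_k$ be the set of numbers below $N^k$ whose base-four digits are all $0$ or $1$. Let $O_k=\{0\}$ and $T^*=T\setminus O$. Then $|T_k|=N^{k/2}$, and each integer in $[0,N^k)$ is uniquely of the form $2t+t'$ with $t,t'\in T_k$. Since $-T_k$ is a translate of $T_k$, each set $\pm2T_k\pm T_k$ is an interval of $N^k$ integers, again with unique representations.

A *move* consists of an integer $0\le j\le N$, two families $B,A$ and two signs. At level $k$ it *erases* the set
$$jN^k\pm2B_k\pm A_k.$$
We write $(j,B,A)$ when both signs are positive. A finite collection $\mathcal W$ of families, with a subcollection $\mathcal B$, is *closed* if the following hold.

- **(F1)** $T,O,T^*\in\mathcal B$. Every $B\in\mathcal B$ is contained in $T$, and $T\setminus B$ is a union of members of $\mathcal W$.
- **(F2)** Each $W\in\mathcal W$ has a finite set of moves, with $B\in\mathcal B$ and $A\in\mathcal W$, such that for every $k\ge1$ they erase all of $[0,N^{k+1})\setminus W_{k+1}$ and no element of $W_{k+1}$.

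Thus the members of the families are the P-positions of a game in which every move lowers the level by one.

Put $H=10N$. For $W\in\mathcal W$, $\varepsilon=\pm1$ and $i\in\{0,1\}$, define
$$X(W,\gamma,\varepsilon,i)=\{\gamma N^k+\varepsilon w:\ k\ge1,\ k\equiv i\ (\mathrm{mod}\ 2),\ w\in W_k\}.$$
Here $\gamma$ is any integer with $10H\le\gamma\le12H$. If $W\in\mathcal B$, we allow all $10H\le\gamma<20HN$.

**Lemma 7.** *If $\mathcal W$ is closed, these sets are the colors of a system.*

**Proof.** Fix one of the sets, $X=X(W,\gamma,\varepsilon,i_0)$. In a progression $x<y<z$ of $X$ we have $z\le2y$, so $y$ and $z$ have the same level $k$. Then $x\ge(\gamma-3)N^k$ has level $k$ too. Hence $X$ is 3-free.

We first describe a general rule with target $X$. Let $20H\le J\le20HN$, $B\in\mathcal B$, $A\in\mathcal W$, signs $\eta,\eta'$ and a parity $i$ be given. Choose
$$\alpha\in\{10H,\ 10H+1,\ 11H,\ 11H+1\}$$
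with $\alpha\equiv J\pmod2$, and put $\beta=(J+\alpha)/2$. Take $x\in X(A,\alpha,-\eta',i)$ and $y\in X(B,\beta,\eta,i)$, and let $k$ be the level of $y$.

- If $x$ has level $k$, then $y-x\ge N^k$, and the numbers $2y-x$ form the set
$$JN^k+2\eta B_k+\eta'A_k.\tag{3}$$
- If $x$ has a higher level, then $2y-x<0$.
- If $x$ has a lower level, then $x\le N^k$, and $2y-x$ lies within $3N^k$ of $(J+\alpha)N^k$.

Two values of $\alpha$ are available. Their intervals in the last case are $(H-6)N^k$ apart, and their endpoints all lie within a factor of two of each other. On the other hand, $X$ lies in the intervals $[\gamma-1,\gamma+1]N^l$, where $l$ runs over the integers of parity $i_0$. At most one of these meets either of our two intervals. It has $l\le k+1$, so its length is at most $2N^{k+1}<(H-6)N^k$, and it cannot meet both. Choose $\alpha$ whose interval is missed. By scaling, this choice works for all $k$ of parity $i$.

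So we obtain a rule satisfying (S1) whenever the sets (3) miss $X$.

Now partition the large integers into *tiles* $JN^k+\varepsilon[0,N^k)$. Here $20H\le J<20HN$ if $\varepsilon=1$, and $20H<J\le20HN$ if $\varepsilon=-1$. Each *cell* $\gamma N^l+\varepsilon[0,N^l)$, with $l\equiv i_0\pmod 2$, is either one tile or a union of $N$ tiles of level $l-1$. We use the following rules.

- A tile outside all cells is a set (3) with $A=B=T$.
- If the cells are tiles, then $W\in\mathcal B$. Take $J=\gamma$, and use (F1) and the identity
$$[0,N^l)\setminus W_l=(2T^*_l+T_l)\cup(2O_l+(T_l\setminus W_l)).$$
- Otherwise use the moves of (F2), with $J=\gamma N+\varepsilon j$ and both signs multiplied by $\varepsilon$. The resulting sets (3) lie within $2N^{k+1}$ of $\gamma N^{k+1}$. They can therefore meet only level $k+1$ of $X$, which they miss by (F2).

Finitely many rules suffice, since these choices depend only on the parity of the level. They give (S1) and (S2).

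For (S3), use the intervals $JN^k+2T_k+T_k$ and $JN^k+2T_k-T_k$. Every large integer lies in one of them, at distance at least $N^k/7$ from both ends. ∎

The Stanley sequence obtained from Lemma 7 and Theorem 2 can be counted level by level. Suppose that $\sum_{W\in\mathcal W}|W_k|\asymp G_k$, where $G_{k+1}/G_k$ is bounded and at least $2$. Then
$$S(x)\asymp G_k\qquad(N^k\le x<N^{k+1}).\tag{4}$$

We turn to CAs. Let $Q$ be a finite set of states with a blank $\square$, and let $F:Q^2\to Q$ satisfy $F(\square,\square)=\square$. Consider the updates
$$c(k+1,x)=F\bigl(c(k,x-1),c(k,x)\bigr),$$
where $c(0,x)$ is blank outside $0\le x\le\ell$. This includes every nearest-neighbor CA on a finite input, such as rule 110: let $c(k,x)$ record its cells $2x-k$ and $2x-k+1$ at time $k$. In particular it includes a Turing machine started on a blank tape, with $\ell=0$.

Take $\kappa\ge\ell+5$. Then for $k\ge1$, row $k$ is blank outside $0\le x\le\kappa k-2$.

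An *output* is a pair of disjoint sets $Q_0,Q_1\subseteq Q$ such that each row $k\ge1$ contains a state from exactly one of them. Denote the index of that set by $\pi_{k+1}$, and put $\pi_0=\pi_1=0$. Every CA has the trivial output $Q_0=Q$. For a Turing machine that runs forever, any labeling of its control states by bits gives an output.

For $p\in\{0,1\}$, let $O^p_k$ be $\{0\}$ if $\pi_k=p$, and empty otherwise. Put $E_k=\{4^x:0\le x<\kappa k\}$ and
$$Z^{qq'}_k=\{4^x\in E_k:\ c(k-1,x-1)=q,\ c(k-1,x)=q'\}.$$
If $4^x\in Z_k^{qq'}$, then $c(k,x)=F(q,q')$. The level is the time-heap, and the exponent $x$ is the tape-heap.

A subfamily of $T$ is *$\pi$-regular* if a finite automaton recognizes it. The automaton reads the pairs $(y_j,\pi_j)$ for $j=0,\dots,k-1$, where $y_j$ are the base-$N$ digits, least significant first.

**Lemma 8.** *Given finitely many $\pi$-regular families, there is a closed collection in which $\mathcal B$ contains them, together with $O^0$, $O^1$ and all $Z^{qq'}$. Every member of the collection satisfies $|W_k|\le N^{k/2}$.*

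**Proof.** Take one deterministic automaton that recognizes, with suitable accepting sets, the given families and also $O$, $E$ and the constant family $\{1\}$. For each set $\Sigma$ of its states, let $W^\Sigma$ consist of the members of $T$ that lead to $\Sigma$.

Let $\mathcal B$ consist of all $W^\Sigma$, $O^p$ and $Z^{qq'}$, and let $\mathcal W=\mathcal B\cup\{2E\}$. Condition (F1) holds: $T\setminus O^p=T^*\cup O^{1-p}$, and the families $Z^{qq'}$ partition $E$.

For (F2), call $[yN^k,(y+1)N^k)$ *slot* $y$. Three kinds of moves will be used repeatedly:

- $(y,T,T)$ erases exactly slot $y$;
- $(y,T^*,T)$ erases exactly the part of slot $y$ outside $yN^k+T_k$;
- $(y,O,A)$ erases exactly $yN^k+A_k$.

For $W^\Sigma$, erase every slot $y\notin T_1$. For $y\in T_1$ use $(y,T^*,T)$ and, for $p=0,1$, the move $(y,O^p,W^{\Sigma'})$. Here $\Sigma'$ consists of the states sent outside $\Sigma$ by the input $(y,p)$.

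Each remaining family meets each slot $y\ge1$ either in the empty set or in the first point of the slot, independently of $k$. The moves above handle both cases, so we need only consider slot $0$.

For $2E$, use $(0,T,T^*)$ and $(0,T\setminus E,O)$.

For $Z^{qq'}$, first use $(0,T^*,T)$ and $(0,O,T\setminus E)$, which leave $E_k$. Then use the following moves.

- The moves $(0,O,Z^{rr'})$ with $F(r,r')\ne q'$. These erase the powers $4^x$ with $c(k,x)\ne q'$.
- The moves $(0,Z^{rr'},2E)$ with $F(r,r')\ne q$. The number $2\cdot4^x+2\cdot4^{x'}$ is a power of four only if $x=x'$, when it equals $4^{x+1}$. So the powers erased are those $4^{x+1}$ with $c(k,x)\ne q$.
- The move $(0,O,\{1\})$ if $q\ne\square$. This accounts for the blank left neighbor of cell $0$.

For $O^p$, erase everything except $0$. Then add the moves that erase $2Z^{rr'}_k-2E_k$, for $F(r,r')\in Q_{1-p}$. If $\pi_{k+1}=p$, all these sets are empty. Otherwise one of them contains $0$, and $O^p_{k+1}$ is empty. ∎

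**Theorem 9.** *For every CA as above there are a Stanley sequence $S$ with $s_n\asymp n^2$, integers $M,\gamma$ and finite sets $R_q\subset\mathbb Z$, $q\in Q$, with the following property. For $k\ge1$ and $0\le x<\kappa k$,*
$$c(k,x)=q\iff r+M(\gamma N^k+4^x)\in S\ \text{ for some } r\in R_q.$$

**Proof.** Apply Lemma 8 with the trivial output, then Lemma 7 and Theorem 2. Take $\gamma=10H$. Let $R_q$ consist of the elements of $R$ having a color $X(Z^{q'q''},\gamma,1,i)$ with $F(q',q'')=q$. By (4), $S(x)\asymp\sqrt x$, and so $s_n\asymp n^2$. ∎

Theorem 1 is the case where $F$ is addition modulo 2 and the initial row contains a single $1$.

## 4 Growth and undecidability

We now let the output of the CA switch a large set of digits on and off. Let $D\subset[0,N/1000)$ be 3-free, with $0\in D$. Put $D_j=D$ if $\pi_j=1$, and $D_j=\{0\}$ otherwise. Write
$$u_j=|D|^{\pi_0+\dots+\pi_{j-1}},\qquad G_k=\sum_{j=0}^k u_jN^{(k-j)/2}.$$

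**Theorem 10.** *For every CA with an output, and every such $D$, there is a Stanley sequence with $S(x)\asymp G_k$ for $N^k\le x<N^{k+1}$.*

**Proof.** Let $U_k$ consist of the numbers below $N^k$ whose $j$th digit lies in $D_j$ for every $j$. Put $U_0=T_0=\{0\}$. Call an integer $\mu\in[0.505N,\,0.97N]$ a *marker*, and define
$$A^\mu_k=\{u+\mu N^j+tN^{j+1}:\ 0\le j<k,\ u\in U_j,\ t\in T_{k-1-j}\}.$$

Both $D\cup\{\mu\}$ and $T_1$ have only constant solutions to $d_1+d_3\equiv2d_2\pmod N$. Inspecting the lowest digit at which three numbers differ shows that $U_k$ and $A_k^\mu$ are 3-free. We will add $U$ and all $A^\mu$ to the collection of Lemma 8 and verify (F2) for them.

*Splitting a digit.* Let $x\in[0,N)$ be a digit and $\mu_0$ a marker. We claim that
$$x=\mu+2\eta\nu$$
for some marker $\mu\ne\mu_0$, sign $\eta$ and $\nu\in T_1$, such that $D+2\eta\nu$ is disjoint from $D\cup\{\mu_0\}$ modulo $N$.

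For $i\in\{\frac1{128},\frac4{128},\frac5{128}\}$, put
$$2\eta\nu=\begin{cases}-(\frac12+i)N&\text{if }x<0.4N,\\ -(\frac18+i)N&\text{if }0.4N\le x<0.8N,\\ +(\frac18+i)N&\text{if }x\ge0.8N.\end{cases}$$
In each case $\nu\in T_1$, the number $x-2\eta\nu$ is a marker, and $D+2\eta\nu$ misses $D$ modulo $N$. The three choices differ by at least $N/128$. So each of the two conditions involving $\mu_0$ excludes at most one of them, and the claim follows.

*Erasing within one slot.* Let $V$ be $A^{\mu_0}$, or let $V=U$ and take $\mu_0$ arbitrary. We find moves with first entry $0$ or $1$ that erase all of $[0,N^k)\setminus V_k$ and nothing in $V_k+N^k\mathbb Z$.

The *first fault* of an integer modulo $N^k$ is its lowest digit, in position $j$ say, that lies outside $D_j$. For each digit $x$, choose $\mu,\eta,\nu$ as above and put
$$B^x_k=\{\nu N^j+tN^{j+1}:\ 0\le j<k,\ x\notin D_j,\ t\in T_{k-1-j}\}.$$
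If $V=A^{\mu_0}$ and $x=\mu_0$, we also require $t\ne0$. These families are $\pi$-regular, so we may include them in $\mathcal B$. Use the moves that erase
$$2\eta B^x_k+A^\mu_k\qquad\text{and}\qquad N^k+2\eta B^x_k+A^\mu_k.$$
If $V=A^{\mu_0}$, also use $(0,O,U)$. This last move erases exactly the numbers in $[0,N^k)$ with no fault.

Consider $a+2\eta b$, where $a\in A_k^\mu$ has its marker in position $j_a$, and $b\in B^x_k$ has its lowest nonzero digit in position $j_b$.

- If $j_a<j_b$, the first fault is $\mu\ne\mu_0$.
- If $j_b<j_a$, the first fault lies in $D+2\eta\nu$ modulo $N$, and again differs from $\mu_0$.
- If $j_a=j_b$, the first fault is $x$, and there is no carry. The remaining $r=k-1-j_a$ digits represent $t_a+2\eta t_b$ modulo $N^r$, where $t_a,t_b$ are the upper parts of $a,b$. This residue lies in $T_r$ if and only if $t_b=0$.

Thus no element of $V_k+N^k\mathbb Z$ is erased. Conversely, $t_a+2\eta t_b$ runs over $N^r$ consecutive integers, including $0$. So the third case, with its translate by $N^k$, produces every element of $[0,N^k)\setminus V_k$ that has a fault.

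When these moves are shifted to slot $y$, they erase only within slots $y-1,\dots,y+2$.

*Passing to the next level.* We have $U_{k+1}=U_k+D_kN^k$. In each slot $y\in D$, use the moves just constructed for $U$. Add $(y,O^0,U)$ for $y\in D\setminus\{0\}$, and erase all other slots. Since $U_{k+1}\subset U_k+N^k\mathbb Z$, this proves (F2) for $U$.

Similarly,
$$A^\mu_{k+1}=(A_k^\mu+T_1N^k)\cup(U_k+\mu N^k).$$
Use the moves for $A^\mu$ in the slots $y\in T_1$, and those for $U$ in slot $\mu$. Erase all other slots. Since $\max T_1<N/3$ and $\mu>N/2$, neither group of moves reaches the occupied slots of the other. This proves (F2) for $A^\mu$.

The enlarged collection is therefore closed. We have
$$|U_k|=u_k,\qquad |A^\mu_k|=N^{-1/2}(G_k-u_k),$$
and every other family has at most $N^{k/2}\le G_k$ elements at level $k$. Also $\sqrt N\le G_{k+1}/G_k\le\sqrt N+|D|$. Now apply (4). ∎

We recall Behrend's theorem [B46]: for every $\epsilon>0$ and all large $n$, the interval $[0,n)$ contains a 3-free set of size at least $n^{1-\epsilon}$. Hence, for every rational $\alpha\in(0,1)$, we can choose $\kappa$ and $D$ with $|D|=N^\alpha$.

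**Corollary 11.** *The dichotomy conjecture is false. More precisely:*

1. *For every rational $\theta\in(1,2]$, some Stanley sequence has $s_n\asymp n^\theta$.*
2. *Some Stanley sequence has $s_n\asymp n^2/\log n$.*
3. *For some Stanley sequence, $\log s_n/\log n$ does not converge.*

**Proof.** In 1, the case $\theta=2$ is Theorem 9. For $\theta<2$, take $|D|=N^{1/\theta}$ and an output that is eventually $1$. Then $G_k\asymp N^{k/\theta}$.

For the other parts take $|D|=N^{3/4}$.

For 2, let a Turing machine repeatedly increment a counter in base $|D|^2$. An increment takes a bounded number of steps on average, so the counter gains its $i$th digit at a time $\asymp|D|^{2i}$. Let the machine output $1,1,0$ periodically, except that it suppresses one $1$ each time the counter gains a digit. Then
$$\pi_0+\dots+\pi_{j-1}=\tfrac23j-\tfrac12\log_{|D|}j+O(1).$$
Thus $u_j\asymp N^{j/2}/\sqrt j$ and $G_k\asymp\sqrt k\,N^{k/2}$. This gives $S(x)\asymp\sqrt{x\log x}$, which is the assertion.

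For 3, let stage $i$ of the machine run a binary counter with $2^i$ digits until it overflows, with output $i\bmod2$ throughout. The duration of all earlier stages is negligible compared with that of stage $i$. Along the ends of the stages, $\log G_k/\log N^k$ therefore approaches $1/2$ and $3/4$ alternately. ∎

**Corollary 12.** *Given a finite seed $I$, each of the following is undecidable: whether $S_I$ is of Type 1, whether it is of Type 2, and whether it is of one of the two types.*

**Proof.** Given a Turing machine, modify it to output $0$ until it halts and $1$ forever afterwards. Take $|D|=N^{3/4}$. The system in Theorem 10 has a total of $\asymp x^{3/4}$ elements up to $x$ if the machine halts, and $\asymp x^{1/2}$ otherwise.

Add the color $S_{\{0\}}$ and apply Theorem 2. Since $1/2<\log_32<3/4$, the resulting sequence is of Type 1 if the machine does not halt. If it halts, then $s_n\asymp n^{4/3}$, which is of neither type. Taking instead the disjoint union with the system of Corollary 11(2) gives the same reduction for Type 2.

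It remains to see that the seed is computable from the machine. The sets $X_c$ are uniformly decidable, and the rules are explicit. Conditions (T1)–(T3) are finite, so $M$ and $R$ can be found by search. The proof of Lemma 7 gives thresholds for (S2) and (S3) that are computable from $K$. The proof of Theorem 2 then gives a computable $n_0$ beyond which $S$ obeys the greedy rule. Let $I$ consist of the elements of $S$ up to and including the first one above $n_0$. ∎

## 5 Conclusion

The rule defining a Stanley sequence is fixed, and only a finite initial segment can be chosen. We have seen that this freedom suffices to prescribe the interactions between finitely many 3-free sets, and through them to emulate any one-dimensional CA on a finite input. Once the CA controls the available digits, the two conjectured orders of growth become special cases of Theorem 10 and its combination with $S_{\{0\}}$.

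Some questions remain. The original problem of Odlyzko and Stanley for the seeds $\{0,k\}$ is untouched, and in particular we do not know the growth of $S_{\{0,4\}}$. It would be interesting to find a small seed whose sequence provably has neither type. Finally, each of our sequences satisfies $S(x)=O(x^\alpha)$ for some $\alpha<1$, although $\alpha$ can be arbitrarily close to $1$. We do not know whether a single Stanley sequence can have $S(x)=x^{1-o(1)}$.
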